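\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{caution}[thm]{Caution}

\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\uC}{\underline{\mathcal{C}}}
\newcommand{\uH}{\underline{\mathcal{H}}}
\newcommand{\ul}{\underline}
\newcommand{\xto}{\xrightarrow}

\begin{document}

\title[The cohomological functor of a torsion pair]{The cohomological functor of a torsion pair: a proof without the octahedron axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe and Nakaoka proved that any torsion pair in a triangulated category gives rise to a cohomological functor with values in its heart.
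We prove this theorem by a short element chase, in which an element of an object is a morphism into it from the torsion class.
The commutation of the two truncation functors, on which the original proof rests, comes out as a corollary.
We also include short proofs that the truncations exist and that the heart is abelian, so nothing is assumed from the theory of hearts.
The octahedron axiom is never used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be a triangulated category with shift functor $[1]$. By a triangle we always mean a distinguished one.
Subcategories are full and closed under isomorphisms, and $\C(A,B)$ is the group of morphisms from $A$ to $B$.
We say that a morphism factors through a subcategory when it factors through one of its objects.

Following \cite{I-Y}, two additive subcategories $\X,\Y\subseteq\C$, closed under direct summands, form a {\it torsion pair} when
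\begin{enumerate}
\item $\C(\X,\Y)=0$, and
\item each $C\in\C$ lies in a triangle $X\to C\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$.
\end{enumerate}
To such a pair Nakaoka \cite{N} attached an abelian category $\uH$, the {\it heart}, and two truncation functors $\tau^+,\tau^-$.
Abe and Nakaoka then showed that $\tau^+\tau^-\cong\tau^-\tau^+$, and that the resulting functor $H\colon\C\to\uH$ is cohomological \cite[Proposition 4.2 and Theorem 5.7]{A-N}.
Their theorem contains two older ones.
\begin{itemize}
\item For $\Y\subseteq\Y[1]$, the functor $H$ is the zeroth cohomology of a $t$-structure \cite{BBD}.
\item For $\X[1]=\Y$, it is the quotient functor by a cluster tilting subcategory \cite{K-Z}.
\end{itemize}

The proof in \cite{A-N} starts from the results of \cite{N}. It establishes the commutation of the truncations, treats three special kinds of triangles, and reduces the general triangle to these. Each of these stages uses the octahedron axiom.
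Versions for exact and extriangulated categories are due to Liu \cite{L} and to Liu and Nakaoka \cite{L-N}.
Ogawa explained the construction in two further ways: as the Serre quotient of a category of finitely presented functors by the effaceable ones \cite{O1}, and as an extriangulated localization of $\C$ \cite{O2}. The second viewpoint is extended to $n$-cotorsion pairs in \cite{M-N-O}.

Here we treat all triangles at once. We regard a morphism $X\to C$ with $X\in\X$ as an element of $C$, and observe that $C$ and $H(C)$ have the same elements up to passing to a suitable cover of $X$ (Lemma \ref{LemCover}). The exactness of $\C(X,-)$ then carries over to $H$ in a few lines (Theorem \ref{ThmMain}), and the isomorphism $\tau^+\tau^-\cong\tau^-\tau^+$ follows (Corollary \ref{CorComm}).
The closest earlier work is \cite{O1}, to which the idea of working modulo effaceable functors on the torsion class is due. In its language, Lemma \ref{LemCover} (2) and (3) say that the cokernel and the kernel of $\C(-,C)|_{\X}\to\C(-,H(C))|_{\X}$ are effaceable. Our point is that this can be read off from the triangle defining $\tau^+$ and used directly, so that no functor category, Serre quotient or equivalence with the heart has to be constructed. Chasing elements up to covers is itself a classical device; see \cite[VIII.4]{M}.

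The proof of the theorem proper is Section \ref{SecMain}. Sections \ref{SecPre} and \ref{SecAdj} supply the material that \cite{A-N} imports from \cite{N}; the constructions there are Nakaoka's, with shorter verifications.
All arguments use only the axioms (TR1)--(TR3). Since the octahedron axiom does not follow from these \cite{CILLSZ}, the theorem is obtained under weaker hypotheses than in \cite{A-N}.

\begin{caution}
Our notation is that of \cite{A-N}. Most of the other papers cited above work with the cotorsion pair $(\X[1],\Y)$.
\end{caution}

\section{Preliminaries}\label{SecPre}

Fix a torsion pair $(\X,\Y)$. The letters $X$ and $Y$, with or without decorations, always stand for objects of $\X$ and $\Y$.
If $\C(C,\Y)=0$, then the triangle $X\to C\to Y\to X[1]$ splits, and so $C\in\X$. Likewise $\C(\X,C)=0$ implies $C\in\Y$. In particular $\X$ is closed under extensions.
Decomposing $C[-1]$ and rotating, we see that each $C$ also lies in a triangle $Y\to X[1]\to C\to Y[1]$.

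\begin{dfn}[\cite{N}]\label{DefHeart}
Let $\W=\X[1]\cap\Y$.
\begin{enumerate}
\item $\C^+$ consists of the objects $Q$ lying in a triangle $Y\to W\to Q\to Y[1]$ with $W\in\W$.
\item $\C^-$ consists of the objects $P$ lying in a triangle $X\xto{x}P\to W\to X[1]$ with $W\in\W$.
\end{enumerate}
Let $\uC$ be the quotient of $\C$ by the morphisms factoring through $\W$, and write $\ul{f}$ for the class of $f$.
The images in $\uC$ of $\C^+$, $\C^-$ and $\Ht=\C^+\cap\C^-$ are denoted by $\uC^+$, $\uC^-$ and $\uH$. The last one is the {\it heart}.
\end{dfn}

Duality refers to the torsion pair $(\Y[1],\X[1])$ in $\C^{\mathrm{op}}$. It fixes $\W$, and exchanges $\X$ with $\Y[1]$, $\X[1]$ with $\Y$, and $\C^+$ with $\C^-$.

Because $\C(\X,\W)=0=\C(\W,\Y[1])$, we have
\begin{equation}\label{EqStable}
\uC(X,C)=\C(X,C),\qquad \uC(C,Y[1])=\C(C,Y[1])
\end{equation}
for every $C$. We make these identifications without comment.
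For $P\in\C^-$ and $x$ as in Definition \ref{DefHeart}, a morphism annihilated by $x$ factors through $W$. Hence
\begin{equation}\label{EqDetect}
-\circ x\colon\uC(P,C)\to\C(X,C)\quad\text{is injective for every }C.
\end{equation}

\begin{lem}[cf.\ {\cite[Corollary 3.2]{A-N}}]\label{LemPlus}
The following conditions on an object $Q$ are equivalent.
\begin{enumerate}
\item $Q\in\C^+$.
\item $\uC(\X[1],Q)=0$.
\item Every composite $X\to X'[1]\to Q$ is zero.
\end{enumerate}
Dually, $P\in\C^-$ if and only if $\uC(P,\Y)=0$.
\end{lem}
\begin{proof}
Under (1), any morphism $X[1]\to Q$ lifts to $W$, because $\C(X[1],Y[1])=0$. This gives (2), and (2) gives (3) because $\C(\X,\W)=0$.
Assume (3), and choose a triangle $Y\to X'[1]\to Q\to Y[1]$. Any morphism $X\to X'[1]$ lifts to $Y$, and hence is zero. So $X'[1]\in\Y$, which proves (1).
\end{proof}

By (3), $\C^+$ is additive and contains $\Y$ and $\Y[1]$. Dually, $\C^-$ is additive and contains $\X$.

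\section{Adjoints and cokernels}\label{SecAdj}

The next lemma is extracted from \cite[Lemma 5.1 and Proposition 5.3]{N}.

\begin{lem}\label{LemHom}
Let $X\xto{x}A\xto{g}B\to X[1]$ be a triangle.
\begin{enumerate}
\item For $Q\in\C^+$, the sequence $0\to\uC(B,Q)\to\uC(A,Q)\to\C(X,Q)$ is exact.
\item If $A\in\C^-$, then $B\in\C^-$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Exactness at $\uC(A,Q)$ is inherited from $\C(-,Q)$.
Suppose that $q\colon B\to Q$ satisfies $qg=ba$, where $a\colon A\to W$ and $W\in\W$. Since $ax=0$, we can write $a=a'g$. Then $q-ba'$ factors through $X[1]$, so $\ul{q}=\ul{q-ba'}=0$ by Lemma \ref{LemPlus}.

(2) As $\Y\subseteq\C^+$, part (1) embeds $\uC(B,Y)$ in $\uC(A,Y)=0$ for every $Y$.
\end{proof}

\begin{prop}[cf.\ {\cite[Section 4]{N}}]\label{PropAdj}
Let $C\in\C$.
\begin{enumerate}
\item There is a triangle
\[ X_C\xto{x_C}C\xto{z_C}\tau^+(C)\to X_C[1] \]
in which $\tau^+(C)\in\C^+$ and $x_C$ factors through $\X[1]$.
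The morphisms $\ul{z_C}$ form the unit of a left adjoint $\tau^+$ to the inclusion $\uC^+\hookrightarrow\uC$, and $\tau^+(\C^-)\subseteq\Ht$.
\item There is a triangle
\[ Y_C\to\tau^-(C)\xto{k_C}C\xto{p_C}Y_C[1] \]
in which $\tau^-(C)\in\C^-$ and $p_C$ factors through $\Y$.
The morphisms $\ul{k_C}$ form the counit of a right adjoint $\tau^-$ to the inclusion $\uC^-\hookrightarrow\uC$, and $\tau^-(\C^+)\subseteq\Ht$.
\end{enumerate}
\end{prop}
\begin{proof}
By duality it is enough to prove (1). Choose a triangle $Y\to U\xto{u}C\to Y[1]$ with $U\in\X[1]$, and then a triangle $X_C\xto{v}U\to Y'\to X_C[1]$. Put $x_C=uv$, and let $\tau^+(C)$ be its cone. By (TR3) there is a commutative diagram
\[
\xymatrix{
X_C\ar[r]^{v}\ar@{=}[d]&U\ar[r]\ar[d]^{u}&Y'\ar[r]\ar[d]^{w}&X_C[1]\ar[r]\ar@{=}[d]&U[1]\ar[d]^{u[1]}\\
X_C\ar[r]^{x_C}&C\ar[r]^-{z_C}&\tau^+(C)\ar[r]&X_C[1]\ar[r]&C[1].
}
\]
Apply $\C(T,-)$ with $T\in\X[1]$. Since $\C(T,Y[1])=0$, the map $\C(T,u)$ is surjective and $\C(T,u[1])$ is injective. By the four lemma, $\C(T,w)$ is surjective. Thus any composite $X\to T\to\tau^+(C)$ factors through $Y'$ and is zero, which means that $\tau^+(C)\in\C^+$.

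For $Q\in\C^+$, the map $-\circ x_C\colon\uC(C,Q)\to\C(X_C,Q)$ is zero by Lemma \ref{LemPlus} (3). So Lemma \ref{LemHom} (1) shows that $-\circ\ul{z_C}\colon\uC(\tau^+(C),Q)\to\uC(C,Q)$ is bijective, which is the adjunction. The last claim is Lemma \ref{LemHom} (2).
\end{proof}

Being adjoints, $\tau^+$ and $\tau^-$ are additive and agree with the functors of \cite{A-N} up to natural isomorphism.

\begin{prop}[{\cite[Theorem 6.4]{N}}]\label{PropAb}
The additive category $\uH$ is abelian.
\end{prop}
\begin{proof}
By duality, it suffices to prove that cokernels exist and that every epimorphism is a cokernel.
Let $f\colon A\to B$ be a morphism in $\Ht$. Take $x\colon X\to A$ as in \eqref{EqDetect}, and form a triangle
\[ X\xto{fx}B\to D\to X[1]. \]
Then $D\in\C^-$ by Lemma \ref{LemHom} (2), so $\tau^+(D)\in\Ht$. For $Q\in\Ht$, Lemma \ref{LemHom} (1) and \eqref{EqDetect} give an exact sequence
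\[ 0\to\uC(D,Q)\to\uC(B,Q)\xto{-\circ\ul{f}}\uC(A,Q). \]
As $\uC(D,Q)\cong\uC(\tau^+(D),Q)$, the composite $B\to D\to\tau^+(D)$ is a cokernel of $\ul{f}$.

Now let $\ul{f}$ be an epimorphism in $\uH$, so that $\tau^+(D)\cong0$ in $\uC$. Since $\Y[1]\subseteq\C^+$, the adjunction and \eqref{EqStable} give $\C(D,\Y[1])=0$. Thus $D\in\X[1]$, and rotation yields a triangle $X'\xto{d}X\xto{fx}B\to X'[1]$.
Let $m\colon\tau^+(X')\to A$ be the morphism of $\uH$ adjoint to $xd$. For $q\colon A\to Q$ in $\Ht$ we have
\begin{align*}
\ul{q}\,m=0&\iff qxd=0\iff qx=q'fx\ \text{ for some }q'\\
&\iff\ul{q}=\ul{q'f}\ \text{ for some }q',
\end{align*}
the last step by \eqref{EqDetect}. Hence the epimorphism $\ul{f}$ is a cokernel of $m$.
\end{proof}

\section{The cohomological functor}\label{SecMain}

\begin{dfn}\label{DefH}
Let $H\colon\C\to\uH$ be the quotient functor $\C\to\uC$ followed by $\tau^-\tau^+$. It takes values in $\uH$ by Proposition \ref{PropAdj}.
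\end{dfn}

Since $\X\subseteq\C^-$, the counit $k=k_{\tau^+(C)}\colon H(C)\to\tau^+(C)$ induces a bijection $\C(X,H(C))\cong\C(X,\tau^+(C))$.
So each $c\colon X\to C$ determines a unique
\[ \overline{c}\colon X\to H(C)\quad\text{with}\quad k\,\overline{c}=z_C\,c. \]
The unit and the counit are natural, and therefore
\[ \overline{gce}=H(g)\,\overline{c}\,e\qquad\text{for all }e\colon X'\to X\text{ and }g\colon C\to C'. \]

\begin{dfn}\label{DefCover}
A {\it cover} of $X\in\X$ is a morphism $e$ which lies in a triangle
\[ X'\xto{e}X\xto{t}U\to X'[1]\qquad(U\in\X[1]). \]
\end{dfn}

Here $X'\in\X$ is automatic, since $X'$ is an extension of $X$ by $U[-1]$. Thus {\it every morphism from $X$ to an object of $\X[1]$ is annihilated by a cover.}

\begin{lem}\label{LemCover}
Let $X\in\X$ and $C\in\C$.
\begin{enumerate}
\item If $Q\in\C^+$ and $s\colon X\to Q$ is annihilated by a cover, then $s=0$.
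\item For any $s\colon X\to H(C)$, there are a cover $e\colon X'\to X$ and a morphism $c\colon X'\to C$ with $se=\overline{c}$.
\item If $c\colon X\to C$ satisfies $\overline{c}=0$, then $c$ is annihilated by a cover.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The morphism $s$ factors through the cone $U\in\X[1]$ of the cover, so it vanishes by Lemma \ref{LemPlus} (3).

(2) Choose a cover $e$ annihilating the composite $X\xto{ks}\tau^+(C)\to X_C[1]$. Then $kse=z_Cc$ for some $c$, that is, $se=\overline{c}$.

(3) Since $z_Cc=0$, the morphism $c$ factors through $x_C$, and hence through $\X[1]$.
\end{proof}

\begin{thm}[{\cite[Theorem 5.7]{A-N}}]\label{ThmMain}
The functor $H$ is cohomological. That is, for every triangle $A\xto{f}B\xto{g}C\to A[1]$, the sequence
\[ H(A)\xto{H(f)}H(B)\xto{H(g)}H(C) \]
is exact in $\uH$.
\end{thm}
\begin{proof}
Clearly $H(g)H(f)=0$. Let $i\colon K\to H(B)$ be the kernel of $H(g)$, and let $q\colon H(B)\to Q$ be the cokernel of $H(f)$. We must show that $qi=0$. By \eqref{EqDetect}, it is enough to show that $qix=0$ for every $x\colon X\to K$.

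By Lemma \ref{LemCover} (2), there is a cover $e_1\colon X_1\to X$ such that $ixe_1=\overline{b}$ for some $b\colon X_1\to B$. Then $\overline{gb}=H(g)ixe_1=0$, so Lemma \ref{LemCover} (3) gives a cover $e_2\colon X_2\to X_1$ with $gbe_2=0$. Hence $be_2=fa$ for some $a\colon X_2\to A$, and
\[ qixe_1e_2=q\,\overline{be_2}=q\,\overline{fa}=q\,H(f)\,\overline{a}=0. \]
Two applications of Lemma \ref{LemCover} (1) give $qix=0$.
\end{proof}

\section{Commutation of the truncations}

In \cite{A-N}, the functor $H$ is defined by either of the two composites of $\tau^+$ and $\tau^-$. It remains to check that the order does not matter.

\begin{cor}[{\cite[Proposition 4.2]{A-N}}]\label{CorComm}
The functors $\tau^+\tau^-$ and $\tau^-\tau^+$ from $\uC$ to $\uH$ are naturally isomorphic. In particular, both induce cohomological functors on $\C$.
\end{cor}
\begin{proof}
For $Y\in\Y$ we have $\tau^+(Y)\cong Y$ because $Y\in\C^+$, and $\tau^-(Y)\cong0$ because $\uC(\C^-,Y)=0$. So $H$ vanishes on $\Y$. In the triangle of Proposition \ref{PropAdj} (2) we therefore have $H(Y_C)=0$ and $H(p_C)=0$. Theorem \ref{ThmMain}, applied to this triangle and to its rotation, shows that $H(k_C)$ is invertible. Consider the natural morphisms
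\[ \tau^+\tau^-(C)\longleftarrow\tau^-\tau^+\tau^-(C)\xto{H(k_C)}\tau^-\tau^+(C), \]
where the left one is the counit. It is invertible as well, since $\tau^+\tau^-(C)\in\C^-$ by Proposition \ref{PropAdj} (1).
\end{proof}

\end{document}
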